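# A short proof of the two phase transitions in the tilted Billingsley model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sun studied a random integer $n\le x$ with weight $d_\theta(n)\exp\{\beta(\log P^+(n))^\gamma\}$. The main theorem of that paper says that the cofactor $n/P^+(n)$ is close in total variation to an Euler product law. We prove it in about a page, using the prime number theorem without an error term. The method is to draw the cofactor from the predicted law, multiply it by a uniformly chosen prime, and apply bounded convergence to an explicit likelihood ratio. We then give short proofs of Sun's other three theorems, on joint limits and normalizing constants, for all $\gamma\ge0$.

## 1. Introduction

Fix $\theta,\beta>0$ and $\gamma\ge0$. Define $d=d_\theta$ by $\sum_n d(n)n^{-s}=\zeta(s)^\theta$. This function is positive and multiplicative, and $d(p)=\theta$ for every prime $p$. Let $P^+(n)$ be the largest prime factor of $n$, with $P^+(1)=1$. Put
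$$w(t)=\exp\{\beta(\log t)^\gamma\}\quad(t>1),\qquad w(1)=1 .$$
Give each integer $n\le x$ the *weight* $d(n)w(P^+(n))$, and let $Z_x$ be the total weight. Let $N_x$ be a random integer in $[1,x]$ chosen proportionally to its weight, and let $R_x=N_x/P^+(N_x)$. Write
$$L=\log x,\qquad a=a_x=\beta\gamma L^{\gamma-1},\qquad Q_\alpha(m)=\frac{d(m)\,m^{-1-\alpha}}{\zeta(1+\alpha)^\theta}\quad(\alpha>0,\ m\in\mathbb N).$$
Limits are taken as $x\to\infty$, and implied constants may depend on $\theta,\beta,\gamma$.

The main theorem of Sun [11] is the following.

**Theorem 1** ([11, Theorem 2.2]). *For every $\gamma>0$,*
$$d_{\rm TV}\big(\operatorname{Law}(R_x),\,Q_{a_x}\big)\longrightarrow0 .$$

The next statement collects the other three theorems of [11]. Let $\ell^1_\downarrow$ be the space of nonincreasing, nonnegative, summable sequences, with the $\ell^1$ metric. Let $\mathbf W(n)\in\ell^1_\downarrow$ list the numbers $\log p/\log n$ over the prime factors $p$ of $n$, with multiplicity and padded with zeros. Set $\mathbf W(1)=(1,0,\dots)$.

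**Theorem 2** ([11, Theorems 2.1, 2.3, 2.6]). *Let $U\sim{\rm Unif}(0,1)$, $G\sim{\rm Gamma}(\theta,1)$ and $\mathbf S\sim{\rm PD}(\theta)$ be independent, where ${\rm PD}$ denotes the Poisson–Dirichlet law.*

- *(a) If $\gamma=0$, then $(N_x/x,\mathbf W(N_x))\Rightarrow(U,\mathbf S)$ and $Z_x\sim e^\beta xL^{\theta-1}/\Gamma(\theta)$.*
- *(b) If $0<\gamma<1$, then $(N_x/x,\ a\log R_x,\ \mathbf W(R_x))\Rightarrow(U,G,\mathbf S)$.*
- *(c) If $\gamma=1$, then $(N_x/x,R_x)\Rightarrow(U^{1/(1+\beta)},M_\beta)$, where $M_\beta\sim Q_\beta$ is independent of $U$.*
- *(d) If $\gamma>1$, then $\mathbb P(R_x=1)\to1$ and $(1+a)\log(x/N_x)\Rightarrow{\rm Exp}(1)$.*

*Moreover, for every $\gamma>0$,*
$$Z_x\sim\frac{K_x}{1+a},\qquad\text{where } K_x=\theta\,\zeta(1+a)^\theta\,\frac{x\,w(x)}{L}.\tag{1}$$

In cases (b)–(d) it follows that $\log R_x/\log N_x\to0$ in probability, so one prime carries almost all the logarithmic mass. The contrast with (a) is the first phase transition. The change in the cofactor at $\gamma=1$ is the second.

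### Previous work

The Poisson–Dirichlet limit at $\gamma=0$ is due to Billingsley [3] for $\theta=1$ and to Elboim and Gorodetsky [5] for general $\theta$. Formula (1) at $\theta=\beta=\gamma=1$ is due to Alladi and Erdős [1].

To my knowledge, the only earlier proof of Theorem 1 is Sun's. It rests on an asymptotic formula for the weighted prime sum $\sum_{p\le y}w(p)$, obtained by Laplace's method from the prime number theorem with the classical error term. That formula is applied at $y=x/m$, separately for $\gamma<1$, $\gamma=1$ and $\gamma>1$. The first case also uses a truncation in $m$ and a uniform Taylor estimate. Integers without a large prime factor are removed using the Selberg–Delange estimate. For Theorem 2, Sun adds uniform ratio estimates for the weighted sum, a point process argument with tail bounds, separate proofs of independence, and the theorem of [5].

### What is new

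The contribution of this paper is the proofs.

- Section 2 is a complete proof of Theorem 1. It evaluates no weighted prime sum, and it treats $0<\gamma<1$ and $\gamma=1$ together. Its only non-elementary input is $\pi(y)\sim y/\log y$. That input is unavoidable, because Theorem 1 implies it (Section 5).
- For $0<\gamma\le1$, the same computation approximates the whole integer $N_x$ in total variation (Proposition 3). This strengthens Theorem 1. It also gives (1), the limit of $N_x/x$, and the independence of that limit from the cofactor, with no further estimates.
- Sections 3 and 4 are needed only for Theorem 2. They use neither the Selberg–Delange estimate nor [5].

The device of completing a random integer $M$ by a uniform prime below $x/M$, selected with one uniform variable, comes from Arratia [2, §1.2]. He used it to approximate the uniform law on $[1,x]$. From [11] we keep the split at $P^+(n)=\sqrt x$, the exponential moment of $Q_a$, and the use of concavity to bound a density.

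## 2. Proof of Theorem 1

We use the elementary bounds $1/s<\zeta(1+s)<1+1/s$ for $s>0$. Rankin's trick gives
$$\sum_{n\le x}d(n)\le\sum_{n\ge1}d(n)\Big(\frac xn\Big)^{1+1/L}\le e\,x\,(1+L)^\theta .\tag{2}$$

### The case $\gamma>1$

An integer $n\le x$ that is not prime has $P^+(n)\le x/2$. On the other hand, there are $\gg x/L$ primes in $(2x/3,x]$. By (2) and the mean value theorem,
$$\mathbb P(N_x\text{ is not prime})\ll L^{\theta+1}\frac{w(x/2)}{w(2x/3)}=L^{\theta+1}(3/4)^{(1+o(1))a}\longrightarrow0,\tag{3}$$
because $a$ grows like a positive power of $L$. Thus $\mathbb P(R_x=1)\to1$. Since also $Q_a(1)=\zeta(1+a)^{-\theta}\to1$, the theorem follows.

### The case $0<\gamma\le1$

Let $\rho=\lim a_x$, so $\rho=0$ if $\gamma<1$ and $\rho=\beta$ if $\gamma=1$. Let $p_k$ be the $k$th prime, with $p_0=1$. Take independent $M\sim Q_a$ and $U\sim{\rm Unif}(0,1)$, and set
$$Y=x/M,\qquad P=p_{\lceil U\pi(Y)\rceil}.$$
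Given $M$, the variable $P$ is uniform on the primes up to $Y$, if there are any.

**Step 1: the sizes of $M$ and $P$.** We have
$$\mathbb E\,M^{a/2}=\Big(\frac{\zeta(1+a/2)}{\zeta(1+a)}\Big)^\theta\le(2+a)^\theta=O(1),$$
so $a\log M$ is tight. Since $aL\to\infty$, it follows that $\log Y/L\to1$ in probability.

The prime number theorem gives $p_k\sim k\log k$, and hence $p_{\lceil u\pi(y)\rceil}/y\to u$ as $y\to\infty$ for each $u\in(0,1)$. As $Y$ is independent of $U$ and tends to infinity in probability, we obtain
$$\frac{\log Y}{L}\to1,\qquad \frac PY\to U,\qquad \frac{\log P}{L}\to1\qquad\text{in probability.}\tag{4}$$

**Step 2: the likelihood ratio.** Define
$$D=\mathbf 1_{\{P>\sqrt x\}}\cdot\frac{L\,\pi(Y)}{Y}\cdot\frac{M^a\,w(P)}{w(x)} .$$
The integers $n\le x$ with $P^+(n)>\sqrt x$ correspond bijectively, through $n=mp$, to the pairs $(m,p)$ with $p$ prime and $\sqrt x<p\le x/m$. For such a pair $m<p$, so $n$ has cofactor $m$ and weight $\theta d(m)w(p)$. Also
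$$\mathbb P(M=m,\,P=p)=\frac{d(m)\,m^{-1-a}}{\zeta(1+a)^\theta\,\pi(x/m)} .$$
The weight divided by this probability is exactly the value of $K_xD$ at $(m,p)$.

By (2), the remaining integers have total weight at most $e\,x(1+L)^\theta w(\sqrt x)$. This is $o(K_x)$, since $K_x\ge\theta xw(x)/L$ and $w(\sqrt x)/w(x)=\exp\{-\beta(1-2^{-\gamma})L^\gamma\}$. Therefore, uniformly over functions $f$ with $|f|\le1$,
$$\frac{Z_x}{K_x}\,\mathbb E f(N_x,R_x)=\mathbb E\big[D\,f(MP,M)\big]+o(1).\tag{5}$$

**Step 3: $D$ is bounded and tends to $U^\rho$.** By (4), the event $\{P>\sqrt x\}$ has probability tending to one. We work on this event, where $\sqrt x<P\le Y\le x$.

The factor $L\pi(Y)/Y$ is at most $2\pi(Y)\log Y/Y=O(1)$. It tends to $1$ in probability by (4) and the prime number theorem.

For the last factor, the mean value theorem gives $w(P)/w(x)=(P/x)^{a'}$, where $a'=\beta\gamma\xi^{\gamma-1}$ for some $\xi\in[\log P,L]$. Hence
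$$\frac{M^a\,w(P)}{w(x)}=M^{a-a'}\Big(\frac PY\Big)^{a'}.$$
Since $\gamma\le1$, we have $a'\ge a$, so this factor is at most $1$. By (4), $a'/a\to1$ in probability. As $a\log M$ is tight, $M^{a-a'}\to1$ in probability. Also $(P/Y)^{a'}\to U^\rho$ in probability, again by (4).

Bounded convergence now gives $\mathbb E|D-U^\rho|\to0$.

**Step 4: conclusion.** We may therefore replace $D$ by $U^\rho$ in (5). Taking $f=1$ gives
$$Z_x/K_x\to1/(1+\rho).\tag{6}$$
Consequently, uniformly over $|f|\le1$,
$$\mathbb E f(N_x,R_x)=\mathbb E\big[(1+\rho)U^\rho f(MP,M)\big]+o(1).\tag{7}$$
Take $f(n,m)=\mathbf 1_{\{m\in A\}}$. Since $U$ and $M$ are independent, $\mathbb P(R_x\in A)=Q_a(A)+o(1)$ uniformly in $A\subseteq\mathbb N$. This proves Theorem 1. ∎

The factor $(1+\rho)U^\rho$ in (7) is a bounded density that changes only the law of $U$. So (7) and (4) also prove the following stronger statement.

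**Proposition 3.** *Let $0<\gamma\le1$. Let $M\sim Q_{a_x}$, and let $B$ be independent of $M$ with density $(1+\rho)u^\rho$ on $(0,1)$. Put $N^*=M\,p_{\lceil B\pi(x/M)\rceil}$. Then*
$$d_{\rm TV}\big(\operatorname{Law}(N_x,R_x),\,\operatorname{Law}(N^*,M)\big)\to0,$$
*and $N^*/x-B\to0$ in probability.*

## 3. The Euler product law near $\alpha=0$

We use two standard descriptions of ${\rm PD}(\theta)$; see [7, Chapter 9]. Write $\mathbf s^\downarrow$ for the decreasing rearrangement of a nonnegative summable sequence $\mathbf s$. Recall that rearrangement does not increase $\ell^1$ distances.

- **(PD1)** Let $\mathbf J=(J_1>J_2>\cdots)$ be the points of a Poisson process on $(0,\infty)$ with intensity $\nu(du)=\theta e^{-u}du/u$. Then $(\|\mathbf J\|_1,\mathbf J/\|\mathbf J\|_1)$ has the law of $(G,\mathbf S)$.
- **(PD2)** (Stick breaking.) If $V$ is independent of $\mathbf S$ and has density $\theta t^{\theta-1}$ on $(0,1)$, then $(1-V,V\mathbf S)^\downarrow$ has the law of $\mathbf S$.

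The next lemma is [11, Proposition 4.3]; for $\theta=1$ see also Lloyd [9]. We prove it by a direct coupling. The coupling combines the classical compound Poisson form of the zeta law (see [8], and [2] for its use in couplings) with the Ferguson–Klass representation of ranked points [6].

**Lemma 4.** *If $M\sim Q_\alpha$ and $\alpha\downarrow0$, then $(\alpha\log M,\mathbf W(M))\Rightarrow(G,\mathbf S)$ in $[0,\infty)\times\ell^1_\downarrow$.*

*Proof.* For prime powers $q=p^k$, take independent Poisson variables $X_q$ with means $\theta/(kq^{1+\alpha})$. The means have finite sum, and the Euler product gives
$$\mathbb E\prod_q q^{-sX_q}=\Big(\frac{\zeta(1+\alpha+s)}{\zeta(1+\alpha)}\Big)^\theta\qquad(s\ge0).$$
So we may take $M=\prod_q q^{X_q}$.

Placing $X_q$ points at $\alpha\log q$ gives a Poisson process. Call its intensity $\nu_\alpha$. Since $\zeta$ has a simple pole at $1$, for every $s\ge0$ we have
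$$\int e^{-su}\,u\,\nu_\alpha(du)=-\theta\alpha\,\frac{\zeta'}{\zeta}(1+\alpha+\alpha s)\longrightarrow\frac{\theta}{1+s}=\int e^{-su}\,u\,\nu(du).\tag{8}$$
Thus the finite measures $u\,\nu_\alpha(du)$ converge weakly to $u\,\nu(du)$. Integrating $u^{-1}\mathbf 1_{\{u>t\}}$ shows that $\nu_\alpha(t,\infty)\to\nu(t,\infty)$ for every $t>0$.

Let $\tau_1<\tau_2<\cdots$ be the points of a unit-rate Poisson process on $(0,\infty)$. By the mapping theorem, we can realize our ranked points, padded with zeros, as
$$J_{\alpha,i}=\inf\{t>0:\ \nu_\alpha(t,\infty)\le\tau_i\}.$$
Realize $J_i$ by the same formula with $\nu$ in place of $\nu_\alpha$. The function $\nu(t,\infty)$ decreases continuously and strictly from $\infty$ to $0$, so $J_{\alpha,i}\to J_i$ almost surely. By (8) at $s=0$,
$$\mathbb E\sum_iJ_{\alpha,i}\to\theta=\mathbb E\sum_iJ_i.$$
Scheffé's lemma, applied to the product of $\mathbb P$ and counting measure, gives $\mathbb E\|\mathbf J_\alpha-\mathbf J\|_1\to0$.

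The sequence $(\alpha\log M)\mathbf W(M)$ is obtained from $\mathbf J_\alpha$ by splitting each point $\alpha\log p^k$ with $k\ge2$ into $k$ equal parts and rearranging. This moves the sequence in $\ell^1$ by at most twice the sum of those points. That sum has mean at most
$$\theta\alpha\sum_p\sum_{k\ge2}p^{-k}\log p=O(\alpha).$$
Hence $(\alpha\log M)\mathbf W(M)\to\mathbf J$ in probability in $\ell^1$. Normalization is continuous away from the zero sequence, so (PD1) completes the proof. ∎

## 4. Proof of Theorem 2

### The case $0<\gamma\le1$

Formula (1) is (6). By Proposition 3, in finding the weak limits we may replace $(N_x/x,R_x)$ by the independent pair $(B,M)$. This gives (c) directly, and it gives (b) by Lemma 4.

### The case $\gamma>1$

Part (d) concerns primes within about $x/L^{\gamma-1}$ of $x$. Here, and only here, we use the classical error term [10, Theorem 6.9]: for some $c>0$,
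$$\pi(y)=\int_2^y\frac{dt}{\log t}+O\big(ye^{-c\sqrt{\log y}}\big).$$
Since $w$ is increasing, partial summation gives
$$\sum_{p\le x}w(p)=\int_2^x\frac{w(t)}{\log t}\,dt+O\big(xw(x)L^{-\gamma-1}\big).$$
Put $C(x)=xw(x)/(a_xL)$. Then
$$\frac{xC'(x)}{C(x)}=1+a_x-\frac\gamma L\sim a_x,\tag{9}$$
so $C'(x)\sim w(x)/L$. By l'Hôpital's rule the integral is asymptotic to $C(x)$, and the error term is $o(C(x))$. By (3),
$$Z_x\sim\theta\sum_{p\le x}w(p)\sim\theta C(x).$$
This is (1), because $a\to\infty$.

Fix $t\ge0$ and let $z=xe^{-t/(1+a)}$. Since $a_y\sim1+a$ uniformly for $y\in[z,x]$, integrating (9) gives
$$\mathbb P\big((1+a)\log(x/N_x)\ge t\big)=\frac{Z_z}{Z_x}\sim\frac{C(z)}{C(x)}\longrightarrow e^{-t}.$$
Together with (3), this proves (d).

### The case $\gamma=0$

Every $n\ge2$ has weight $e^\beta d(n)$. Let $F$ be bounded and continuous on $[0,\infty)\times\ell^1_\downarrow$, and put $f(n)=F(n/x,\mathbf W(n))$. Both assertions of (a) follow once we show that
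$$\sum_{n\le x}d(n)f(n)=\frac{xL^{\theta-1}}{\Gamma(\theta)}\big(\mathbb E F(U,\mathbf S)+o(1)\big).\tag{10}$$
By (2), the terms with $n\le\sqrt x$ are negligible.

We repeat the change of measure of Section 2, now removing a size-biased factor instead of the largest one, in the spirit of [4] and [12]. Differentiating $\zeta(s)^\theta$ gives
$$d(n)\log n=\theta\sum_{mq=n}d(m)\Lambda(q),\tag{11}$$
where $\Lambda$ is the von Mangoldt function. Let $\psi(y)=\sum_{q\le y}\Lambda(q)$, so that $\psi(y)\sim y$ by the prime number theorem.

Take $M\sim Q_{1/L}$ independent of $U$, and put $Y=x/M$. Let $T$ be the least positive integer with $\psi(T)\ge U\psi(Y)$. Given $M$ with $Y\ge2$, the variable $T$ takes each value $q\le Y$ with probability $\Lambda(q)/\psi(Y)$. So (11) yields the exact formula
$$\sum_{\sqrt x<n\le x}d(n)f(n)=\frac{\theta x\,\zeta(1+1/L)^\theta}{L}\;\mathbb E\big[D_0\,f(MT)\big],\tag{12}$$
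where
$$D_0=\mathbf 1_{\{MT>\sqrt x\}}\cdot\frac{L}{\log(MT)}\cdot\frac{\psi(Y)}{Y}\cdot M^{1/L}.$$
The variable $D_0$ vanishes when $M>x$, and it is therefore uniformly bounded.

By Lemma 4 and Skorokhod's representation theorem, along any sequence $x\to\infty$ we may assume that $(\log M/L,\mathbf W(M))\to(G,\mathbf S)$ almost surely, with $U$ independent of all these variables.

On $\{G>1\}$ we eventually have $D_0=0$. On $\{G<1\}$ we have $Y\to\infty$, so
$$MT/x=T/Y\to U,\qquad D_0\to e^G.$$
On this event the conditional probability that $T$ is prime tends to one, because higher prime powers contribute $O(\sqrt Y\log Y)$ to $\psi(Y)$. When $T$ is prime,
$$\mathbf W(MT)=(1-t,\,t\,\mathbf W(M))^\downarrow,\qquad\text{where } t=\frac{\log M}{\log(MT)}\to G .$$
Bounded convergence and (PD2) now give
$$\begin{aligned}
\mathbb E[D_0f(MT)]&\longrightarrow\mathbb E\big[\mathbf 1_{\{G<1\}}\,e^G\,F\big(U,(1-G,G\mathbf S)^\downarrow\big)\big]\\
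&=\frac1{\Gamma(\theta)}\int_0^1t^{\theta-1}\,\mathbb EF\big(U,(1-t,t\mathbf S)^\downarrow\big)\,dt
=\frac{\mathbb EF(U,\mathbf S)}{\theta\,\Gamma(\theta)} .
\end{aligned}$$
Since $\zeta(1+1/L)\sim L$, formula (12) gives (10). This completes the proof of Theorem 2. ∎

## 5. Theorem 1 implies the prime number theorem

Take $\theta=\beta=\gamma=1$ and put $A(x)=\sum_{p\le x}p$. For fixed $m$,
$$Z_x\,\mathbb P(R_x=m)=A(x/m)+O_m(1).$$
So Theorem 1 gives $A(x/m)/A(x)\to m^{-2}$. It follows that $A(ux)/A(x)\to u^2$ for rational $u>0$, and then for all $u>0$ by monotonicity. Hence, for fixed $\varepsilon\in(0,1)$,
$$\sum_{\varepsilon x<p\le x}\frac{\log p}{p}\sim\frac{L\,A(x)}{x^2}\int_\varepsilon^1\frac{2u\,du}{u^2}=\frac{2L\,A(x)}{x^2}\log\frac1\varepsilon .$$
By Mertens' elementary estimate, the left side is $\log(1/\varepsilon)+O(1)$, with an absolute constant. Letting $x\to\infty$ and then $\varepsilon\to0$ gives $A(x)\sim x^2/(2L)$. Partial summation yields $\pi(x)\sim x/L$. Thus the one non-elementary input of Section 2 is itself an elementary consequence of Theorem 1.

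## References

1. K. Alladi and P. Erdős, *On an additive arithmetic function*, Pacific J. Math. **71** (1977), 275–294.
2. R. Arratia, *On the amount of dependence in the prime factorization of a uniform random integer*, in Contemporary Combinatorics, Bolyai Soc. Math. Stud. **10** (2002), 29–91; arXiv:1305.0941.
3. P. Billingsley, *On the distribution of large prime divisors*, Period. Math. Hungar. **2** (1972), 283–289.
4. P. Donnelly and G. Grimmett, *On the asymptotic distribution of large prime factors*, J. London Math. Soc. (2) **47** (1993), 395–404.
5. D. Elboim and O. Gorodetsky, *Multiplicative arithmetic functions and the generalized Ewens measure*, Israel J. Math. (2024); arXiv:1909.00601.
6. T. S. Ferguson and M. J. Klass, *A representation of independent increment processes without Gaussian components*, Ann. Math. Statist. **43** (1972), 1634–1643.
7. J. F. C. Kingman, *Poisson Processes*, Oxford University Press, 1993.
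8. G. D. Lin and C.-Y. Hu, *The Riemann zeta distribution*, Bernoulli **7** (2001), 817–828.
9. S. P. Lloyd, *Ordered prime divisors of a random integer*, Ann. Probab. **12** (1984), 1205–1212.
10. H. L. Montgomery and R. C. Vaughan, *Multiplicative Number Theory I: Classical Theory*, Cambridge University Press, 2007.
11. W. Sun, *Tilting Billingsley's model toward a giant prime: two phase transitions*, arXiv:2609.11735 (2026).
12. E. Wirsing, *Das asymptotische Verhalten von Summen über multiplikative Funktionen*, Math. Ann. **143** (1961), 75–102.
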